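\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\inn}[1]{\left\langle {#1} \right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A commutator proof of the one photon scattering formula
in non-relativistic qed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
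Hasler expressed the one photon scattering matrix of non-relativistic qed
through boundary values of the resolvent. We give a short proof of his theorem,
under weaker hypotheses, by reading off the whole $T$-matrix from the ground
state expectation of one commutator.
\end{abstract}

\section{Introduction}

A photon which hits an atom in its ground state $\psi$ can be scattered
elastically. In non-relativistic qed the amplitude of this process is the inner
product of an outgoing state $a^*_{\rm out}(f)\psi$ and an incoming state
$a^*_{\rm in}(h)\psi$. Such states were constructed by Fr\"ohlich, Griesemer
and Schlein \cite{FGS}, and Bach, Fr\"ohlich and Pizzo \cite{BFP} expanded the
amplitudes for small coupling. An exact formula in terms of the resolvent was
obtained by Ballesteros, Deckert and H\"anle \cite{BDH} for the spin boson
model, using multiscale analysis, and by Hasler \cite[Theorem 2.5]{Ha} for
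non-relativistic qed. The purpose of this paper is to simplify the proof of
Hasler's theorem. His proof is the only earlier one that we know.

The argument of \cite{Ha} works with asymptotic creation and annihilation
operators on a spectral subspace of the Hamiltonian $H$, and assumes their
commutation relations. An integral representation of the asymptotic creation
operators is derived by means of a domain lemma and an approximation argument.
The three terms of the $T$-matrix are then found separately. One of them
requires the pull-through formula for the distribution $a(k,\lambda)\psi$,
and another an assumed bound on the resolvent which is uniform up to the real
axis.

The idea of our proof is to replace the product of the current $D_1$ and the
photon field, which is the object studied in \cite{Ha}, by their commutator
\[
 R(\tau)=\inn{\psi,\big[D_1(k,\lambda)^*,\,
 e^{i\tau H}a^*(e^{-i\tau\omega}h)e^{-i\tau H}\big]\psi}.
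\]
This does not change the limit $\tau\to-\infty$, since the added term tends to
zero. But now both $R(0)$ and $R'(\tau)$ are explicit, and one integration by
parts in the Abel mean of $R$ produces all three terms of the $T$-matrix. The
boundedness of $R$ supplies the estimate needed to pass to the real axis. We
therefore need no asymptotic operators or commutation relations for them, no
operator valued distributions, no pull-through formula, and no uniform
resolvent bound. The only input from scattering theory is that the two vectors
in the amplitude exist.

Writing scattering amplitudes as retarded commutators is an old idea from
dispersion theory \cite{GGT,Go,LSZ}, and $R$ is a response function in the sense
of Kubo \cite{Ku}. Weak commutators and the decay of
$a(e^{-i\tau\omega}h)\psi$ were used by Arai, Hirokawa and Hiroshima \cite{AHH}
to derive a smeared pull-through formula. With \cite{Ha} and with potential
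scattering \cite[Section XI.6]{RS} we share Cook's derivative, Abel means, and
the final appeal to the Poisson kernel.

Section \ref{sec:model} contains the model and the theorem, and Section
\ref{sec:proofs} the proof. Section \ref{sec:veri} is a supplement which the
proof does not use. It shows that the two scattering states exist automatically
if the ultraviolet cutoff is continuous or sharp.

\section{Model and Statement of Result}\label{sec:model}

The model and its standing assumptions are those of \cite{Ha}. Let
$\hh=L^2(\R^3\times\Z_2)$. We write $K=(k,\lambda)$ and
$\int dK=\sum_\lambda\int dk$, and we set $\omega(k)=|k|$ and
$g_t=e^{-it\omega}g$. Inner products are antilinear in the first argument.
On the bosonic Fock space $\FF$ over $\hh$ we have the field energy
$H_{\rm f}=d\Gamma(\omega)$ and the operators $a(g)$, $a^*(g)$, which satisfy
the canonical commutation relations (CCR). Let $\hh_\omega$ be the space of all
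$g\in\hh$ with $\|g\|_\omega:=\|(1+\omega^{-1})^{1/2}g\|<\infty$.
With $X^\#$ denoting $X$ or $X^*$, we recall the standard bound
\begin{equation}\label{eq:standard}
 \|a^\#(g)\varphi\|\le\|g\|_\omega\,\|(H_{\rm f}+1)^{1/2}\varphi\|.
\end{equation}
For $a(g)$ this is the Cauchy--Schwarz inequality, and for $a^*(g)$ one adds
$\|a^*(g)\varphi\|^2=\|a(g)\varphi\|^2+\|g\|^2\|\varphi\|^2$.

The total Hilbert space is $\HH=\HH_{\rm at}\otimes\FF$, where $\HH_{\rm at}$ is
the symmetric or the antisymmetric subspace of $L^2((\R^3\times\Z_{2s+1})^N)$
and $s\in\{0,1/2\}$. The $j$-th particle has position $x_j$, momentum $p_j$ and
spin $S_j$. Spin terms are absent if $s=0$. The real polarization vectors
$\varepsilon(k,1),\varepsilon(k,2)$ are measurable functions of $k/|k|$ which
complete $k/|k|$ to an orthonormal basis. The cutoff $\kappa:\R^3\to\C$ is
measurable with $\omega^{-1/2}\kappa\in\hh_\omega$, and for $s=1/2$ also
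$\omega^{1/2}\kappa\in\hh_\omega$. Put
\begin{gather*}
 G_x(K)=\frac{\kappa(k)}{(2\pi)^{3/2}|k|^{1/2}}\,\varepsilon(K)e^{-ik\cdot x},
 \qquad J_x(K)=-ik\wedge G_x(K),\\
 A(x)=\tfrac1{\sqrt2}\big(a(G_x)+a^*(G_x)\big),\qquad
 B(x)=\tfrac1{\sqrt2}\big(a(J_x)+a^*(J_x)\big),
\end{gather*}
and, for $\mu\in\R$,
\[
 H=\sum_{j=1}^N\big\{(p_j+A(x_j))^2+\mu S_j\cdot B(x_j)\big\}+V+H_{\rm f}.
\]
Here $V\in L^2_{\rm loc}(\R^{3N})$ is real and permutation symmetric, and its
negative part is infinitesimally form bounded with respect to $-\Delta$.
Let $\CC$ be the span of the vectors $\varphi_{\rm at}\otimes\varphi_{\rm ph}$,
where $\varphi_{\rm at}\in\HH_{\rm at}$ is of class $C_c^\infty$ and
$\varphi_{\rm ph}$ is the vacuum or a symmetrized finite tensor product of
$C_c^\infty$ functions. As in \cite{Ha}, it is assumed throughout that $H$ is
essentially self-adjoint on $\CC$ and that its closure, again called $H$,
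satisfies
\begin{equation}\label{eq:domain}
 \DD(H)\subset\mathcal Q:=\DD\big((-\Delta+H_{\rm f})^{1/2}\big).
\end{equation}

\begin{hyp}\label{hyp:gs}
$E_{\rm gs}:=\inf\sigma(H)$ is an eigenvalue of $H$.
\end{hyp}

We fix a normalized ground state $\psi$, which need not be unique, and set
$L=H-E_{\rm gs}$. Thus $L\ge0$ and $L\psi=0$. For $g\in\hh_\omega$ let
\begin{equation}\label{eq:uv}
 u_g(t)=e^{itL}a^*(g_t)\psi,\qquad v_g(t)=e^{itL}a(g_t)\psi .
\end{equation}
These are the vectors $e^{itH}a^\#(g_t)e^{-itH}\psi$. The next hypothesis
concerns a pair $f,h\in\hh_\omega$, and says only that its scattering amplitude
is defined.

\begin{hyp}\label{hyp:states}
The following two limits exist in norm:
\[
 a^*_{\rm out}(f)\psi:=\lim_{t\to+\infty}u_f(t),\qquad
 a^*_{\rm in}(h)\psi:=\lim_{t\to-\infty}u_h(t).
\]
\end{hyp}

For $k,k'\neq0$ define
\begin{align*}
 D_1(K)&=\frac1{\sqrt2}\sum_{j=1}^N\Big\{2\,\overline{G_{x_j}(K)}\cdot(p_j+A(x_j))
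        +\mu S_j\cdot\overline{J_{x_j}(K)}\Big\},\\
 D_2(K,K')&=\sum_{j=1}^N\overline{G_{x_j}(K)}\cdot G_{x_j}(K').
\end{align*}
The first operator has domain $\mathcal Q$ and the second is bounded. Since
$k\cdot\varepsilon(K)=0$, the adjoint $D_1(K)^*$ is given on $\mathcal Q$ by the
same expression without the complex conjugations. The $T$-matrix is
\begin{align}
 T(K,K')={}&\inn{D_2(K,K')\psi,\psi}
   -\lim_{\eta\downarrow0}\inn{D_1(K)\psi,(L-|k'|-i\eta)^{-1}D_1(K')\psi}\nonumber\\
  &-\inn{(L+|k'|)^{-1}D_1(K')^*\psi,D_1(K)^*\psi}.\label{eq:T}
\end{align}
The last hypothesis concerns an arbitrary set $S\subset\R^3\setminus\{0\}$.

\begin{hyp}\label{hyp:T}
The limit in \eqref{eq:T} exists whenever $k,k'\in S$, and $T$ is bounded when
$k,k'$ range over a compact subset of $S$. For all $K\in S\times\Z_2$,
$\lambda'\in\Z_2$ and unit vectors $\theta$, the function
$r\mapsto T(K,(r\theta,\lambda'))$ is continuous on $\{r>0:r\theta\in S\}$.
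\end{hyp}

We regard elements of $C_c(S)^2$ as functions on $\R^3\times\Z_2$ which vanish
for $k\notin S$. The integral $\int\delta(r-|k'|)q(k')\,dk'$ means
$r^2\int_{\Sph}q(r\theta)\,d\theta$ if $r>0$, and zero otherwise.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:gs}, and Hypothesis \ref{hyp:T} for a set
$S\subset\R^3\setminus\{0\}$. If $f,h\in C_c(S)^2$ satisfy Hypothesis
\ref{hyp:states}, then
\begin{align}
 &\inn{a^*_{\rm out}(f)\psi,a^*_{\rm in}(h)\psi}-\inn{f,h}\nonumber\\
 &\qquad=-2\pi i\iint\overline{f(K)}\,\delta(|k|-|k'|)\,h(K')\,T(K,K')\,dK'\,dK.
 \label{eq:main}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.5]{Ha}, which asserts \eqref{eq:main} under
Hypotheses 2 and 4 of that paper. Hypothesis 2 there includes the existence of
the limits in Hypothesis \ref{hyp:states} for all $f,h\in\hh_\omega$, and we use
nothing else from it. Hypothesis 4 there consists of Hypotheses \ref{hyp:gs} and
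\ref{hyp:T} together with a bound, uniform in $\eta$, on the matrix element
under the limit in \eqref{eq:T}. We do not use that bound.
\end{remark}

\section{Proofs}\label{sec:proofs}

We assume Hypothesis \ref{hyp:gs}, fix a compact set
$\Lambda\subset\R^3\setminus\{0\}$, and put
$\hh_\Lambda=L^2(\Lambda\times\Z_2)\subset\hh_\omega$. On this space $\omega$ is
bounded and the norms $\|\cdot\|$ and $\|\cdot\|_\omega$ are equivalent. Let
$\|\cdot\|_H$ be the graph norm of $H$. The inclusion \eqref{eq:domain} is
continuous by the closed graph theorem. So \eqref{eq:standard} gives, for
$\varphi\in\DD(H)$, $g\in\hh_\omega$ and $k\in\Lambda$,
\begin{equation}\label{eq:bounds}
 \|a^\#(g)\varphi\|\le C\|g\|_\omega\|\varphi\|_H,\qquad
 \|D_1(K)^\#\varphi\|\le C_\Lambda|\kappa(k)|\,\|\varphi\|_H .
\end{equation}
In particular $u_g(t)$ and $v_g(t)$ are bounded by a constant times
$\|g\|_\omega$, uniformly in $t$. Since $\kappa\in L^2(\Lambda)$, the integrals
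in the following lemma converge absolutely.

\begin{lemma}\label{lem:comm}
Let $g\in\hh_\Lambda$. Then $v_g(t)\to0$ as $|t|\to\infty$, and $u_g,v_g$ are
continuously differentiable with
\begin{align}
 u_g'(t)&=i\int g(K)\,e^{it(L-|k|)}D_1(K)\psi\,dK,\label{eq:du}\\
 v_g'(t)&=-i\int\overline{g(K)}\,e^{it(L+|k|)}D_1(K)^*\psi\,dK.\label{eq:dv}
\end{align}
Moreover, for $k\in\Lambda$ and $\varphi,\chi\in\DD(H)$,
\begin{equation}\label{eq:comm2}
 \inn{D_1(K)\varphi,a^*(g)\chi}-\inn{a(g)\varphi,D_1(K)^*\chi}
 =\int g(K')\inn{D_2(K,K')\varphi,\chi}dK'.
\end{equation}
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma $g_t\to0$ weakly. Hence $a(g_t)\varphi\to0$ for
$\varphi\in\CC$, and by \eqref{eq:bounds} for all $\varphi\in\DD(H)$. This shows
$v_g(t)\to0$.

The operator $a(g)$ preserves $\CC$, and there the CCR give
$[a(g),H_{\rm f}]=a(\omega g)$ and
$[a(g),A(x)]=2^{-1/2}\int\overline g\,G_x\,dK$, and likewise for $B$ and $J$.
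The function $x\mapsto\int\overline g\,G_x\,dK$ is smooth and divergence free.
Therefore, on $\CC$,
\[
 [a(g),L]=a(\omega g)+\int\overline{g(K)}D_1(K)^*dK,\quad
 [a(g),D_1(K)]=\int\overline{g(K')}D_2(K,K')\,dK'.
\]
For $\varphi,\chi\in\CC$ the second relation is \eqref{eq:comm2}, and the first
reads
\begin{equation}\label{eq:comm1}
 \inn{L\varphi,a^*(g)\chi}-\inn{a(g)\varphi,L\chi}
 =\inn{\varphi,a^*(\omega g)\chi}+\int g(K)\inn{\varphi,D_1(K)\chi}dK.
\end{equation}
Both identities extend from the core $\CC$ to $\DD(H)$ by \eqref{eq:bounds}.
In \eqref{eq:comm1} take first $\chi=\psi$ with $\varphi$ arbitrary, and then
$\varphi=\psi$ with $\chi$ arbitrary. As $L$ is self-adjoint and $L\psi=0$, we
find $a^\#(g)\psi\in\DD(L)$ and
\begin{align*}
 La^*(g)\psi&=a^*(\omega g)\psi+\int g(K)D_1(K)\psi\,dK,\\
 La(g)\psi&=-a(\omega g)\psi-\int\overline{g(K)}D_1(K)^*\psi\,dK.
\end{align*}
By \eqref{eq:bounds}, the vectors $a^*(g_t)\psi$ and $a(g_t)\psi$ have the
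derivatives $-ia^*(\omega g_t)\psi$ and $ia(\omega g_t)\psi$. The product rule
in \eqref{eq:uv} now gives \eqref{eq:du} and \eqref{eq:dv}, whose right hand
sides are continuous in $t$.
\end{proof}

The next statement corresponds to \cite[Proposition 3.2]{Ha}. Its proof is the
commutator argument described in the introduction.

\begin{proposition}\label{prop:response}
Assume Hypothesis \ref{hyp:T} and $\Lambda\subset S$. Let $h\in\hh_\Lambda$ be
such that $\Psi=a^*_{\rm in}(h)\psi$ exists. Then for $k\in\Lambda$ and $t\in\R$
\[
 \inn{D_1(K)\psi,e^{-itL}\Psi}=\int T(K,K')\,h_t(K')\,dK'.
\]
\end{proposition}

\begin{proof}
Fix $K$, and for $g\in\hh_\Lambda$ let
\[
 R_g(\tau)=\inn{D_1(K)\psi,u_g(\tau)}-\inn{v_g(\tau),D_1(K)^*\psi}.
\]
Then $|R_g(\tau)|\le C_K\|g\|$ for all $\tau$. The value $R_g(0)$ is given by
\eqref{eq:comm2}, and $R_g'$ by \eqref{eq:du} and \eqref{eq:dv}. For $\eta>0$
and self-adjoint $X$ one has
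$i\int_{-\infty}^0e^{\eta\tau}e^{i\tau X}d\tau=(X-i\eta)^{-1}$. So integration
by parts and Fubini's theorem give
\begin{equation}\label{eq:key}
 \eta\int_{-\infty}^0e^{\eta\tau}R_g(\tau)\,d\tau
 =R_g(0)-\int_{-\infty}^0e^{\eta\tau}R_g'(\tau)\,d\tau
 =\int T_\eta(K,K')g(K')\,dK',
\end{equation}
where
\begin{align*}
 T_\eta(K,K')={}&\inn{D_2(K,K')\psi,\psi}
   -\inn{D_1(K)\psi,(L-|k'|-i\eta)^{-1}D_1(K')\psi}\\
  &-\inn{(L+|k'|-i\eta)^{-1}D_1(K')^*\psi,D_1(K)^*\psi}.
\end{align*}
The left hand side of \eqref{eq:key} is bounded by $C_K\|g\|$. Hence the
functions $T_\eta(K,\cdot)$ have norm at most $C_K$ in $\hh_\Lambda$. As
$\eta\downarrow0$ they converge pointwise to $T(K,\cdot)$, by Hypothesis
\ref{hyp:T} and because $L+|k'|\ge|k'|>0$. A bounded sequence in $L^2$ which
converges pointwise converges weakly to the same limit. So the right hand side
of \eqref{eq:key} tends to $\int T(K,K')g(K')\,dK'$.

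Now take $g=h_t$. As $\tau\to-\infty$ we have
$u_g(\tau)=e^{-itL}u_h(\tau+t)\to e^{-itL}\Psi$ and $v_g(\tau)\to0$. The left
hand side of \eqref{eq:key} equals $\int_{-\infty}^0e^{\tau}R_g(\tau/\eta)\,d\tau$,
and thus tends to $\inn{D_1(K)\psi,e^{-itL}\Psi}$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda\subset S$ be the union of the supports of $f$ and $h$. Put
$\Psi=a^*_{\rm in}(h)\psi$ and $F(t)=\inn{u_f(t),\Psi}$. By the CCR
\[
 F(t)=\inn{f,h}+\inn{v_h(t),v_f(t)}+\inn{u_f(t),\Psi-u_h(t)},
\]
which tends to $\inn{f,h}$ as $t\to-\infty$. So the left hand side of
\eqref{eq:main} is $F(+\infty)-F(-\infty)$. Let
\[
 q(k,k')=\sum_{\lambda,\lambda'}\overline{f(K)}h(K')T(K,K'),\qquad
 m(\xi)=\iint\delta(|k|+\xi-|k'|)\,q(k,k')\,dk'\,dk,
\]
with $q=0$ outside $\Lambda\times\Lambda$. The right hand side of
\eqref{eq:main} is $-2\pi i\,m(0)$. By \eqref{eq:du} and Proposition
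\ref{prop:response},
\[
 F'(t)=-i\iint e^{it(|k|-|k'|)}q(k,k')\,dk'\,dk=-i\int_\R e^{-it\xi}m(\xi)\,d\xi .
\]
We multiply by $e^{-\epsilon|t|}$, integrate over $t\in\R$, and integrate by
parts on the left:
\[
 \int_0^\infty e^{-t}\big(F(t/\epsilon)-F(-t/\epsilon)\big)\,dt
 =-i\int_\R\frac{2\epsilon}{\epsilon^2+\xi^2}\,m(\xi)\,d\xi .
\]
By Hypothesis \ref{hyp:T} the function $m$ is bounded, and it is continuous at
$0$. (For open $S$ the continuity is dominated convergence. For general $S$ see
Lemma \ref{lem:shell}.) Letting $\epsilon\downarrow0$ gives
$F(+\infty)-F(-\infty)=-2\pi i\,m(0)$.
\end{proof}

\section{Verification of Hypothesis \ref{hyp:states}}\label{sec:veri}

Hypothesis \ref{hyp:states} involves only the ground state, and so it can be
checked directly. As in \cite{FGS} we use Cook's method and the decay of free
waves. For spatially decaying states this is well known to work, see the
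introduction of \cite{FGS}. The following version needs neither decay of $\psi$
nor a propagation estimate.

\begin{theorem}\label{thm:exist}
Assume Hypothesis \ref{hyp:gs}. Suppose that $\kappa$ vanishes almost everywhere
outside an open set $U\subset\R^3\setminus\{0\}$ on which $1/\kappa$ is locally
bounded. Then Hypothesis \ref{hyp:states} holds for all $f,h\in\hh_\omega$.
\end{theorem}

The assumption holds if $\kappa$ is continuous on $\R^3\setminus\{0\}$, and if
$\kappa$ is a multiple of the indicator function of a ball.

\begin{proof}
By \eqref{eq:bounds} it suffices to show $\int_\R\|u_g'(t)\|\,dt<\infty$ for a
set of functions $g$ whose span is dense in $\hh_\omega$. We take those with
compact support in $\R^3\setminus\{0\}$ which vanish on $U$, for which $u_g'=0$,
together with
\[
 g(K)=|k|^{1/2}\,\varepsilon(K)\cdot\gamma(k)\big/\,\overline{\kappa(k)},
 \qquad\gamma\in C_c^\infty(U;\C^3).
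\]
If $w\in\hh_\omega$ is orthogonal to both families, then $w=0$ almost everywhere
outside $U$ and $\sum_\lambda w(K)\varepsilon(K)=0$ almost everywhere in $U$.
Hence $w=0$, and the span is dense.

For $g$ in the second family,
\[
 \sum_\lambda g(K)\overline{G_x(K)}
 =(2\pi)^{-3/2}e^{ik\cdot x}\big(\gamma(k)-|k|^{-2}(k\cdot\gamma(k))\,k\big).
\]
By \eqref{eq:du}, $e^{-itL}u_g'(t)$ is therefore a finite sum of terms
$b(t,x_j)\varphi$. Here $\varphi$ is a component of $(p_j+A(x_j))\psi$ or of
$S_j\psi$, viewed as a square integrable function of $x_1,\dots,x_N$, and
\[
 b(t,x)=\int_0^\infty e^{-itr}\rho_x(r)\,dr,\qquad
 \rho_x(r)=r^2\int_{\Sph}e^{ir\theta\cdot x}\beta(r\theta)\,d\theta,
\]
with some $\beta\in C_c^\infty(\R^3\setminus\{0\})$. The functions $\rho_x$ are
smooth and supported in a fixed compact subset of $(0,\infty)$. We claim that
$\rho_x$ and $\rho_x'$ are bounded uniformly in $x$. This is clear except for
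the term of $\rho_x'$ in which the exponential is differentiated. In polar
angles $(\vartheta,\phi)$ about the direction of $x$ that term is
\[
 -r\int_0^{2\pi}\!\!\int_0^\pi\cos\vartheta\;\beta(r\theta)\,
 \partial_\vartheta e^{ir|x|\cos\vartheta}\,d\vartheta\,d\phi ,
\]
and an integration by parts in $\vartheta$ proves the claim. By Plancherel's
theorem $M:=\sup_x\int(1+t^2)|b(t,x)|^2dt$ is finite. The Cauchy--Schwarz
inequality and Fubini's theorem now give
\[
 \Big(\int_\R\|b(t,x_j)\varphi\|\,dt\Big)^2
 \le\pi\int_\R(1+t^2)\|b(t,x_j)\varphi\|^2dt\le\pi M\|\varphi\|^2. \qedhere
\]
\end{proof}

\begin{remark}
The application to atoms in \cite[Theorem 4.7]{Ha} retains Hypothesis 2 of that
paper as an assumption. The cutoff there is analytic in $|k|$, whereas the
result quoted from \cite{FGS} is for compactly supported cutoffs, see
\cite[Remark 4.9]{Ha}. Using Theorems \ref{thm:main} and \ref{thm:exist} in
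place of \cite[Theorem 2.5]{Ha}, one can omit this assumption.
\end{remark}

\appendix

\section{A lemma about the energy shell}

If $S$ is not open, the extension of $h$ by zero may be discontinuous. The
following lemma covers this case.

\begin{lemma}\label{lem:shell}
The function $m$ in the proof of Theorem \ref{thm:main} is continuous at $0$.
\end{lemma}

\begin{proof}
For $(k,\theta)\in\Lambda\times\Sph$ and $|\xi|<{\rm dist}(0,\Lambda)$ put
$k_\xi=(|k|+\xi)\theta$ and $Q_\xi=|k_\xi|^2q(k,k_\xi)$, so that
$m(\xi)=\int_{\Lambda\times\Sph}Q_\xi$. The functions $Q_\xi$ are uniformly
bounded. They are measurable because $T=\lim T_\eta$, and $T_\eta$ is a finite
sum of continuous functions of $(k,k')$ times measurable functions of $K$ and of
$K'$. Write
\[
 Q_\xi-Q_0=\big(Q_\xi-1_\Lambda(k_\xi)Q_0\big)
          +\big(1_\Lambda(k_\xi)-1_\Lambda(k_0)\big)Q_0 .
\]
The first term tends to zero pointwise as $\xi\to0$. For $k_0\in\Lambda$ this is
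the radial continuity of $h$ and $T$ on $\Lambda$, and for $k_0\notin\Lambda$ it
holds because $\Lambda$ is closed. The integral of the second term is at most
\[
 C\int_{\Sph}\int_\R\big|1_\Lambda((r+\xi)\theta)-1_\Lambda(r\theta)\big|\,dr\,d\theta
\]
in absolute value, and the inner integral tends to zero since translations are
continuous in $L^1(\R)$. Dominated convergence, applied to both terms, gives
$m(\xi)\to m(0)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AHH}
A.~Arai, M.~Hirokawa, and F.~Hiroshima.
Regularities of ground states of quantum field models.
arXiv:math-ph/0409055, 2004.

\bibitem{BFP}
V.~Bach, J.~Fr\"ohlich, and A.~Pizzo.
An infrared-finite algorithm for Rayleigh scattering amplitudes, and Bohr's
frequency condition.
{\em Comm. Math. Phys.}, 274:457--486, 2007.

\bibitem{BDH}
M.~Ballesteros, D.-A. Deckert, and F.~H\"anle.
One-boson scattering processes in the massless spin-boson model -- a
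non-perturbative formula.
arXiv:1907.03013, 2019.

\bibitem{FGS}
J.~Fr\"ohlich, M.~Griesemer, and B.~Schlein.
Asymptotic electromagnetic fields in models of quantum-mechanical matter
interacting with the quantized radiation field.
{\em Adv. Math.}, 164:349--398, 2001. arXiv:math-ph/0009033.

\bibitem{GGT}
M.~Gell-Mann, M.~L. Goldberger, and W.~E. Thirring.
Use of causality conditions in quantum theory.
{\em Phys. Rev.}, 95:1612--1627, 1954.

\bibitem{Go}
M.~L. Goldberger.
Use of causality conditions in quantum theory.
{\em Phys. Rev.}, 97:508--510, 1955.

\bibitem{Ha}
D.~G. Hasler.
On one photon scattering in non-relativistic qed.
arXiv:2106.07789, 2021.

\bibitem{Ku}
R.~Kubo.
Statistical-mechanical theory of irreversible processes. I.
{\em J. Phys. Soc. Japan}, 12:570--586, 1957.

\bibitem{LSZ}
H.~Lehmann, K.~Symanzik, and W.~Zimmermann.
On the formulation of quantized field theories. II.
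{\em Nuovo Cimento}, 6:319--333, 1957.

\bibitem{RS}
M.~Reed and B.~Simon.
{\em Methods of Modern Mathematical Physics. III. Scattering Theory}.
Academic Press, New York, 1979.

\end{thebibliography}

\end{document}
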